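\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rem}{\mathcal{N}}

\begin{document}

\title{Convergence of Nonlinear Energy Optimization to Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system can be driven out of a stable state by a sequence of finite disturbances or by weak, persistent noise. Lecoanet and Kerswell argued formally that the optimal sequence of equally spaced disturbances tends to the instanton of the noisy problem as the spacing $h$ tends to zero. Here we prove that the optimal cost converges to the instanton action, and determine how quickly. For the Swift--Hohenberg equation, the two-dimensional Navier--Stokes equations and smooth dissipative ordinary differential equations, the error is $O(h^2)$, and its leading coefficient is an explicit integral of the nonlinearity along the instanton. The integrand vanishes for an energy-conserving quadratic nonlinearity, and we show that for the Navier--Stokes equations the error is only $O(h^4)$. We then examine the suggestion that the optimal cost is a lower bound on the action. This is true at every spacing for escape from a basin of attraction in a gradient system, provided enough disturbances are allowed. It can be false if the total time is fixed, and without the gradient structure it can be wrong by an arbitrarily large factor.
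\end{abstract}

\maketitle

\section{Introduction}

The robustness of a stable state can be measured in two ways. Nonlinear energy optimization finds the {\em minimal seed}, the smallest single disturbance which triggers a transition \cite{pk10,k18}. Large deviation theory finds the {\em instanton}, the likeliest route taken under weak noise, whose action sets the exponent of the transition probability \cite{fw}. Lecoanet and Kerswell \cite{lk} (hereafter LK) joined the two by optimizing over many equally spaced perturbations. They gave a formal argument that the instanton is recovered as the spacing $h$ tends to zero, and supported it with calculations for the Swift--Hohenberg equation (SH). They asked how fast the limit is approached. Having seen the optimal cost grow with the number of perturbations, they also suggested that it may bound the action from below. This paper addresses both questions.

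Several neighbouring problems have been studied. The optimal cost is the large deviation exponent of a noisy map \cite{kifer}, which for one-dimensional maps has been approximated by path-integral and WKB methods \cite{talkner,reimann}. The limit of frequent kicks has been treated for constant and for bounded disturbances \cite{meyer,yu}. For direct discretizations of the action of an ordinary differential equation, convergence is known for finite elements \cite{wan}, and rates are known for finite differences \cite{hjs1,jin}. The sharpest of these results is due to Jin \cite{jin}, who on a fixed time interval identifies the leading error and obtains second order for the midpoint rule with additive noise. Like Jin, we use the optimality conditions to obtain smoothness independent of $h$. For partial differential equations, convergence without a rate has been proved on a fixed time interval, for globally Lipschitz coefficients \cite{hjs2}.

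We treat partial differential equations with polynomial nonlinearities, leave the transition time free, and assume neither uniqueness nor nondegeneracy of the instanton. The main finding is that the method of LK, with no modification, is accurate to {\em fourth} order for the Navier--Stokes equations. The optimality conditions of the method are a Strang splitting \cite{strang} of the instanton equations. It is known that a change of variables removes part of the leading error of such a splitting \cite{ti,lss,hlw}, and a similar device is used in sampling invariant measures \cite{vilmart}. Our proofs are built on this idea. The new observation is that, for the instanton, the part which cannot be removed is cancelled by energy conservation.

Section~\ref{sec:setup} introduces the systems and the two optimization problems. Section~\ref{sec:rate} gives the convergence results, and section~\ref{sec:lower} deals with the lower bound. Section~\ref{sec:conc} summarizes the results and their limitations. The longer derivations are in the appendices.

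\section{Dynamics and Optimization Problems}\label{sec:setup}

We consider
\begin{equation}\label{eq:forced}
\partial_t u=b(u)+f,\qquad b(u)=-Au+F(u),
\end{equation}
in a real Hilbert space $H$ with energy norm $|\cdot|$. The operator $A$ is positive and self-adjoint with compact inverse, and $H^s$ is the space with norm $\|u\|_s=|A^{s/2}u|$. The results cover three kinds of system.
\begin{enumerate}
\item SH on a periodic interval, with $H=L^2$, $A=(1+\partial_x^2)^2-a$ for $a<0$, and $F(u)=1.8u^2-u^3$. LK take $a=-0.3$.
\item The incompressible Navier--Stokes equations (NS) on a two-dimensional torus. Here $H$ consists of the solenoidal $L^2$ fields of zero mean, $A=-\nu\nabla^2$, and $F(u)=f_0-\Pi(u\cdot\nabla u)$, where $f_0$ is a smooth steady body force and $\Pi$ is the projection onto $H$.
\item Any smooth ordinary differential equation with $\ip{u}{b(u)}\le C-c|u|^2$ for some $c>0$. Here $A$ is the identity.
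\end{enumerate}
Let $\varphi_t$ be the unforced flow and $O$ a smooth equilibrium. The target is a set $B$ such that $v\in B$ if and only if $\varphi_t(v)\in B$. Basins of attraction and their complements have this property.

In the continuous problem, $I(T)$ is the infimum of the action $\frac12\int_0^T|f|^2dt$ over forcings which take $u(0)=O$ to $u(T)\in B$. In the discrete problem, perturbations $\delta_k$ act at times $t_k=kh$. The states just before and after them satisfy
\begin{equation}
v_0^-=O,\qquad v_k^+=v_k^-+\delta_k,\qquad v_{k+1}^-=\varphi_h(v_k^+),
\end{equation}
and the optimal cost is
\begin{equation}\label{eq:Jn}
J_n(h)=\inf\Big\{\frac1{2h}\sum_{k=0}^{n-1}|\delta_k|^2\;:\;v_{n-1}^+\in B\Big\}.
\end{equation}
In the notation of LK, $J_n=6N/t_f$, where $N$ is their optimal norm and $t_f=nh$. The case $n=1$ is the minimal seed problem. Neither $I(T)$ nor $J_n(h)$ increases when more time is allowed, and we set
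\begin{equation}
I=\lim_{T\to\infty}I(T),\qquad J(h)=\lim_{n\to\infty}J_n(h).
\end{equation}
The number $I$ is the instanton action, or quasipotential.

\section{Convergence to the Instanton}\label{sec:rate}

We begin with an elementary estimate for a fixed total time.

\begin{theorem}\label{th:finite}
Suppose that $\ip{q}{Db(u)q}\le\Lambda|q|^2$ for all $u$ and $q$, where $\Lambda>0$, and let $\gamma=(e^{2\Lambda h}-1)/(2\Lambda h)$. Then for all $n$ and $h$,
\begin{equation}\label{eq:finite}
\gamma^{-1}J_n(h)\le I(nh)\le\gamma J_n(h).
\end{equation}
\end{theorem}

To prove the first inequality, take a forced trajectory $u$ and choose the perturbations so that $v_k^+=u(t_{k+1})$. Then $\delta_k=u(t_{k+1})-\varphi_h(u(t_k))$, and the Gronwall and Cauchy--Schwarz inequalities give
\[
|\delta_k|^2\le\Big(\int_{t_k}^{t_{k+1}}e^{\Lambda(t_{k+1}-t)}|f|\,dt\Big)^2\le\gamma h\int_{t_k}^{t_{k+1}}|f|^2dt .
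\]
For the second, take a set of perturbations and put $u(t_k+s)=\varphi_s(v_k^-+s\delta_k/h)$ for $0\le s\le h$. This path is continuous and ends in $B$. Its forcing is $D\varphi_s\,\delta_k/h$, of norm at most $e^{\Lambda s}|\delta_k|/h$, so each step has action at most $\gamma|\delta_k|^2/(2h)$. This completes the proof.

For SH with $a=-0.3$ we may take $\Lambda=a+\max_u(3.6u-3u^2)=0.78$. Hence $J_n(t_f/n)\to I(t_f)$, which is the limit proposed by LK. At their finest spacing, $h=0.1$, we have $\gamma<1.09$.

The first-order error in (\ref{eq:finite}) is far from the truth when the time is free. The actual error is governed by
\begin{equation}\label{eq:K}
\kappa(u,q)=\ip{q}{D^2b(u)(q,q)},\qquad K[u,f]=\int\kappa(u,f)\,dt .
\end{equation}
Since $I$ need not be attained, we evaluate $K$ on minimizing sequences. Consider solutions $(u_j,f_j)$ of (\ref{eq:forced}) leading from $O$ into $B$, each in its own finite time, whose actions tend to $I$. We call the sequence {\em regular} if, for every $s$, the quantities $\sup_t\|u_j\|_s$, $\sup_t\|f_j\|_s$ and $\int\|f_j\|_s^2dt$ are bounded in $j$. Appendix~\ref{app:reg} shows that such sequences exist. Let $K_-$ and $K_+$ be the infimum and supremum of the limit points of $K[u_j,f_j]$ over all of them.

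\begin{theorem}\label{th:rate}
In any of the three systems, let $B$ be the open basin of attraction of a compact attractor. There is a constant $C$ such that, for $0<h\le1$, the following hold.
\begin{enumerate}
\item[(i)] $|J(h)-I|\le Ch^2$, and
\begin{equation}\label{eq:rate}
\frac{K_-}{24}\le\liminf_{h\to0}\frac{I-J(h)}{h^2}\le\limsup_{h\to0}\frac{I-J(h)}{h^2}\le\frac{K_+}{24}.
\end{equation}
\item[(ii)] If $\kappa$ vanishes identically, then
\begin{equation}\label{eq:four}
|J(h)-I|\le Ch^4 .
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in appendices~\ref{app:reg}--\ref{app:low}. For NS,
\begin{equation}
\kappa(u,q)=-2\int q\cdot(q\cdot\nabla q)\,dx=0,
\end{equation}
because advection conserves energy. Thus (\ref{eq:four}) holds for NS. It also holds for every dissipative finite-dimensional model with an energy-conserving quadratic nonlinearity. These include Galerkin truncations of three-dimensional shear flows, although $C$ may then depend on the truncation. For SH, by contrast,
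\begin{equation}
K[u,f]=\iint(3.6-6u)f^3\,dx\,dt .
\end{equation}

Say that the instanton $(u_I,f_I)$ is unique if every regular minimizing sequence satisfies $f_j\to f_I$ in $L^2(\mathbb R;H)$ and $u_j(t)\to u_I(t)$ for each $t$, after time shifts and symmetries are applied. Interpolation and dominated convergence then give $K_-=K_+=K[u_I,f_I]$, so that
\begin{equation}\label{eq:exp}
J(h)=I-\frac{h^2}{24}\int\ip{f_I}{D^2b(u_I)(f_I,f_I)}\,dt+o(h^2).
\end{equation}
The nearly optimal perturbed trajectories of appendix~\ref{app:low} lie within $O(h)$ of a regular minimizing sequence. In the unique case they therefore converge to the instanton as well.

The following picture, which is not used in the proof, explains the coefficient. Replacing a smooth forcing $f$ by impulses adds to the trajectory a sawtooth of mean zero and variance $h^2f\otimes f/12$. The nonlinearity converts this into an extra mean drift $h^2D^2b(f,f)/24$. Only the component of the drift along the optimal forcing changes the cost, and advection cannot produce such a component.

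\section{Lower Bounds on the Action}\label{sec:lower}

Equation~(\ref{eq:exp}) shows that at small $h$ the lower bound suggested by LK depends on the sign of $K$. For gradient systems, $b=-\nabla V$, there is a result at every $h$. SH is such a system, with
\begin{equation}
V(u)=\tfrac12\|u\|_1^2+\int\big(\tfrac14u^4-0.6u^3\big)dx .
\end{equation}
Suppose that $O$ is asymptotically stable and that its basin $B_O$ is not the whole space. Let $\Delta V$ be the minimum of $V-V(O)$ on $\partial B_O$. We call the minimizers the {\em lowest edge states}.

\begin{theorem}\label{th:grad}
In SH or a finite-dimensional gradient system, let $B$ be disjoint from $B_O$, and let its closure contain the lowest edge states. Then
\begin{equation}\label{eq:grad}
J(h)<2\Delta V\le I\qquad\text{for every }h>0 .
\end{equation}
Moreover, there is $c>0$ such that $I-J(h)\ge ch^2$ for $h\le1$.
\end{theorem}

The hypothesis always holds for the escape problem, $B=H\setminus B_O$. It also holds when $B$ is a second basin sharing the boundary of $B_O$, and then theorems~\ref{th:rate} and \ref{th:grad} show that the error is of order exactly $h^2$. Since the inequality is strict, $J_n(h)<I$ for all sufficiently large $n$.

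The bound $I\ge2\Delta V$ is classical \cite{fw}. It follows by integrating
$\frac12|\dot u+\nabla V|^2\ge2\,dV/dt$ until the path first meets $\partial B_O$. For the other bound, appendix~\ref{app:orbit} provides a solution of $\dot u=+\nabla V(u)$ which leaves $O$ as $t\to-\infty$, approaches the lowest edge states as $t\to\infty$, and has $\int|\dot u|^2dt=\Delta V$. The unforced flow runs backwards along it: $\varphi_h(u(t))=u(t-h)$.

We perturb the system two steps up this curve and let it slide one step down. That is, for a fixed phase $\theta\in[0,h)$ we take
\[
v_k^+=u(\theta+kh),\qquad \delta_k=u(\theta+kh)-u(\theta+kh-2h).
\]
Keeping only $|k|\le m$ requires an initial perturbation from $O$ and a final one into $B$, and the costs of both tend to zero as $m\to\infty$. Hence $J(h)\le\sum_{k\in\mathbb Z}|\delta_k|^2/(2h)$. Averaging over $\theta$ and using Plancherel's theorem,
\begin{equation}\label{eq:sinc}
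J(h)\le\frac1{2h^2}\int|u(t+h)-u(t-h)|^2dt
=2\int\Big(\frac{\sin\omega h}{\omega h}\Big)^2\varrho(\omega)\,d\omega ,
\end{equation}
where $\varrho\ge0$ is the power spectrum of $\dot u$, with $\int\varrho\,d\omega=\Delta V>0$. The filter in (\ref{eq:sinc}) is less than one for $\omega\ne0$, which gives (\ref{eq:grad}). For $h\le1$ it is at most $1-c'h^2\min(\omega^2,1)$ with $c'>0$, which gives the last assertion of the theorem.

The same construction applies to any route which joins equilibria by heteroclinic orbits, followed forwards or backwards. The downhill legs cost nothing, and each uphill leg costs strictly less than its action. So $J(h)<I$ also holds for a transition across several basins whenever a route of this kind has least action.

Two examples show that the lower bound cannot be extended to all systems or to a fixed total time.

{\em A non-gradient system.} In plane polar coordinates, let
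\begin{equation}
\dot r=-g(r)(1+\psi),\qquad\dot\vartheta=1,\qquad g(r)=r(1-r^2)(4-r^2).
\end{equation}
Here $\psi=\mu\chi(r)(1-\cos\sigma)$ with $\mu>0$, $\sigma=\vartheta-G(r)$, and $G'=1/g$ on $(0,1)$. The smooth function $\chi\ge0$ is compactly supported in $(0,1)$ and equals one on $[\frac14,\frac34]$. The origin $O$ is stable, and $B=\{r>1\}$ is the basin of the limit cycle $r=2$.

On the spiral $\sigma=0$ we have $\psi=0$. A radial forcing $2g(r)$ carries the system out along this spiral, so
\[
I\le2\int_0^1g\,dr=\tfrac{11}6\qquad\text{for every }\mu .
\]
Now consider the unforced motion in the annulus $\frac14\le r\le\frac34$. There $\dot\sigma=2+\mu(1-\cos\sigma)$, so $\sigma$ gains $2\pi$ in each time $\pi/\sqrt{1+\mu}$. But by its definition, $\sigma$ can gain at most $h+G(\frac34)-G(\frac14)$ during a time $h$ spent in the annulus. For large $\mu$, no trajectory can stay there that long. As $r$ decreases, $\varphi_h$ then maps the disc $r\le\frac34$ into $r\le\frac14$. The first perturbation to leave the larger disc must start in the smaller one, and so has length at least $\frac12$. Therefore
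\begin{equation}
J_n(h)\ge\frac1{8h}\ge\frac{3}{44h}\,I\qquad\text{for all }n .
\end{equation}
Choosing $h$ small and then $\mu$ large makes $J(h)/I$ as large as we please.

{\em A gradient system with fixed total time.} Let $\dot u=-g(u)$ on the line, with $g=\sin\pi u+2\sin^3\pi u$ on $[0,2]$, continued dissipatively with no further zeros. Take $O=0$ and $B=(1,\infty)$. With two perturbations, the first of size $y$,
\[
J_2(h)=\min_{|y|\le1}\frac{y^2+(1-\varphi_h(y))^2}{2h}
=\frac1{4h}+\frac{g(1/2)}2+O(h)=\frac1{4h}+\frac32+O(h),
\]
where we used $\varphi_h(y)=y-hg(y)+O(h^2)$. Crossing $[0,1]$ at constant speed gives
\[
I(2h)\le\frac1{4h}+\int_0^1g\,du+O(h)=\frac1{4h}+\frac{14}{3\pi}+O(h).
\]
Since $14/(3\pi)<3/2$, we have $J_2(h)>I(2h)$ for small $h$.

\section{Conclusions}\label{sec:conc}

We have turned the formal connection between multiple-perturbation optimization and instantons into a convergence theorem. With the transition time free, the error in the action is $O(h^2)$, and its coefficient is given by (\ref{eq:exp}) when the instanton is unique. The coefficient measures the failure of the nonlinearity to conserve the energy of the optimal forcing. For the Navier--Stokes equations the error is $O(h^4)$, so the method is more accurate in fluid dynamics, where minimal seeds are most often computed, than tests on SH would suggest.

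The lower bound proposed by LK holds at every spacing for escape in gradient systems. It does not hold in general. What survives under a one-sided Lipschitz condition is the weaker bound $I(nh)\ge J_n(h)/\gamma$.

Some questions remain open. We have not shown that the exponent four is optimal, and we have not treated the untruncated three-dimensional equations or no-slip walls. Theorems~\ref{th:finite} and \ref{th:rate} apply to the transition to the periodic state of SH computed by LK. That transition crosses an intermediate basin, however, so the strict lower bound for it requires a least-action route made of heteroclinic orbits, which we have not verified.

\appendix

\section{Smoothness of Nearly Optimal Trajectories}\label{app:reg}

In appendices~\ref{app:reg}--\ref{app:low}, $h\le1$ and $B$ is the open basin of a compact attractor $\mathcal A$. A straight path to a smooth point of $B$ shows that $I<\infty$. Constants are independent of $h$, of the duration $T$, and of the tolerance $\varepsilon$ introduced below.

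\subsection{Properties of the equations}

We use four properties.
\begin{enumerate}
\item[(P1)] $\ip{u}{b(u)}\le C-c\|u\|_1^2$.
\item[(P2)] For each integer $s\ge0$, with $r=\max(s-1,0)$, there is a nondecreasing function $c_s$ such that $m_s(u)=c_s(\|u\|_r)(1+\|u\|_{r+1}^2)$ satisfies
\begin{align*}
|\ip{A^sq}{DF(u)^*q}|&\le\tfrac12\|q\|_{s+1}^2+m_s(u)\|q\|_s^2,\\
|\ip{A^su}{F(u)}|&\le\tfrac12\|u\|_{s+1}^2+m_s(u)(1+\|u\|_s^2).
\end{align*}
\item[(P3)] For $s\ge1$, the maps $F(u)$ and $DF(u)^*q$ are smooth from arguments in $H^{s+1}$ to $H^s$, with derivatives bounded on bounded sets.
\item[(P4)] Equation~(\ref{eq:forced}) is globally well posed for $u(0)\in H$ and $f\in L^2(0,T;H)$. The solution is differentiable in these data, with derivative given by the linearized equation. Weak convergence of the data implies strong convergence in $H$ at later times.
\end{enumerate}
In finite dimensions these are immediate. For SH and NS, (P4) is standard \cite{temam,at}, (P1) is the energy estimate, and (P3) follows from the Sobolev product rules.

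We check (P2) for NS. Here $DF(u)^*q$ is bilinear in $u$ and $\nabla q$. For $s=0,1$, the H\"older and Ladyzhenskaya inequalities bound the first pairing by $C\|u\|_{L^4}\|q\|_s^{1/2}\|q\|_{s+1}^{3/2}$. Young's inequality and $\|u\|_{L^4}^4\le C|u|^2\|u\|_1^2$ give the claim. For $s\ge2$ the pairing is at most $C\|u\|_s\|q\|_s\|q\|_{s+1}$.

For SH, $DF(u)^*q=(3.6u-3u^2)q$ and $\|u\|_{L^\infty}\le C\|u\|_1$. The first pairing is at most $C(1+\|u\|_1^2)|q|^2$ for $s=0$, and at most $C|u|(1+\|u\|_1)\|q\|_1\|q\|_2$ for $s=1$. For $s\ge2$, use the fact that $H^{s-1}$ is an algebra. In both systems the second pairing is bounded in the same way with $q=u$.

\subsection{Penalized problems}

The adjoint equation along a trajectory $u$ is
\begin{equation}\label{eq:adj}
\dot p=-Db(u)^*p .
\end{equation}
We write $p_k=p(t_k)$.

\begin{lemma}\label{lem}
Let $0<\varepsilon\le1$.
\begin{enumerate}
\item[(a)] There is a forced trajectory from $O$ to $B$, of duration $T\in1+h\mathbb N$ and action at most $I+\varepsilon$, with $f=p/2$ on $(0,1)$ and $f=p$ on $(1,T)$. Here $p$ solves (\ref{eq:adj}).
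\item[(b)] Suppose that $J(h)\le C$. There is a perturbed trajectory from $O$ to $B$, of duration $T=nh$, and a continuous solution $p$ of (\ref{eq:adj}) along it, such that
\begin{gather}
\delta_0=\tfrac12hp_0,\qquad\delta_k=hp_k\quad(0<k<n),\qquad\delta_n=\tfrac12hp_n,\label{eq:opt}\\
\frac{|\delta_0|^2+|\delta_n|^2}{h}+\frac1{2h}\sum_{0<k<n}|\delta_k|^2\le J(h)+\varepsilon .\label{eq:trapcost}
\end{gather}
\end{enumerate}
In both cases, denoting the trajectory by $u$, we have for every $s$
\begin{equation}\label{eq:bounds}
\sup_t\big(\|u\|_s+\|p\|_s\big)+\int_0^T\|p\|_s^2dt\le C_s .
\end{equation}
As $\varepsilon\to0$ with $h$ fixed, $p(0)$ and $p(T)$ tend to zero in every $H^s$. In case (a), $p\to0$ uniformly on $[0,1]$ and $u(1)\to O$.
\end{lemma}

The proof has four steps.

{\em 1. Energy bound.} Any trajectory of bounded action or cost satisfies
\begin{equation}\label{eq:U0}
\sup_t|u|^2+\sup_t\int_t^{t+1}\|u\|_1^2dt'\le C,
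\end{equation}
where time integrals are restricted to $[0,T]$. With continuous forcing, this follows from $\frac d{dt}|u|^2\le C-c\|u\|_1^2+C|f|^2$. Between perturbations, (P1) gives $\frac d{dt}|u|^2\le C-c'|u|^2-c\|u\|_1^2$ for some $c'>0$. A perturbation increases $|u|^2$ by at most $\frac12c'h|v_k^-|^2+C|\delta_k|^2/h$. The decay absorbs the first term and the second has a bounded sum, which gives (\ref{eq:U0}).

{\em 2. Choice of penalty.} Let $E$ be an upper bound for $I+1$ in case (a), or for $J(h)+1$ in case (b). Let $r_0$ bound $|u|$ on trajectories of action or cost at most $E$. There is $\rho>0$ such that
\begin{equation}\label{eq:weak}
|v|\le r_0,\quad{\rm dist}(z,\mathcal A)\le\rho,\quad|e^{-A}(v-z)|\le\rho
\quad\Longrightarrow\quad v\in B .
\end{equation}
Otherwise a sequence $v_j\notin B$ would converge weakly to a point of $\mathcal A$. By (P4), $\varphi_1(v_j)$ would then enter the open set $B$, a contradiction.

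Take a trajectory within $\varepsilon$ of optimal. Delay it by one time unit in case (a), or by one step in case (b). Continue it without forcing until, at an admissible time $T$, it is at a point $z$ within $\rho$ of $\mathcal A$. In case (b) let the last perturbation be zero. Define the penalty
\[
\mathcal G(v)=E\rho^{-2}|e^{-A}(v-z)|^2 .
\]

{\em 3. Minimization.} In case (a), minimize
\[
\int_0^1|f|^2dt+\frac12\int_1^T|f|^2dt+\mathcal G(u(T))
\]
with $u(0)=O$. In case (b), minimize the left side of (\ref{eq:trapcost}) plus $\mathcal G(v_n^+)$. Minimizers exist by (P4) and weak lower semicontinuity. The trajectory of step 2 shows that the minima are at most $I+\varepsilon$ and $J(h)+\varepsilon$. The first variation gives the stated relations between the forcing and $p$, with $p(T)=-\nabla\mathcal G$.

By (\ref{eq:weak}) the minimizer ends in $B$, so its ordinary action or cost is at least $I$ or $J(h)$. The extra terms in the functional are therefore small:
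\begin{equation}\label{eq:small}
\frac12\int_0^1|f|^2dt+\mathcal G\le\varepsilon
\qquad\text{or}\qquad
\frac{|\delta_0|^2+|\delta_n|^2}{2h}+\mathcal G\le\varepsilon .
\end{equation}
The factor $e^{-A}$ in $\mathcal G$ then gives $\|p(T)\|_s\le C_s\sqrt\varepsilon$ for all $s$.

{\em 4. Higher norms.} Let $(U_s)$ be the statement that $\|u\|_s^2$ and $\int_t^{t+1}\|u\|_{s+1}^2dt'$ are bounded uniformly in $t$, and let $(W_s)$ be the same statement for $p$. We have $(U_0)$. By (P2),
\begin{align}
-\tfrac d{dt}\|p\|_s^2+\|p\|_{s+1}^2&\le2m_s(u)\|p\|_s^2,\label{eq:pen}\\
\tfrac d{dt}\|u\|_s^2+\|u\|_{s+1}^2&\le(2m_s(u)+1)(1+\|u\|_s^2)+\|f\|_s^2,\label{eq:uen}
\end{align}
with $f=0$ between perturbations in case (b). As usual, these inequalities are justified by Galerkin approximation. Under $(U_r)$, with $r=\max(s-1,0)$, the integrals of $m_s(u)$ over unit intervals are bounded.

First, $\int_0^T|p|^2dt\le C$. This is clear in case (a). In case (b), (\ref{eq:pen}) gives $|p(t)|\le C|p_k|$ on $[t_{k-1},t_k]$, and we use (\ref{eq:opt}) and (\ref{eq:trapcost}).

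Next apply Gronwall's inequality to (\ref{eq:pen}), backwards from a time in $[t,t+1]$, and average over that time. Within one unit of $T$, start from $p(T)$ instead. This gives $(W_0)$. For $s\ge1$ it shows that $(U_{s-1})$ and $(W_{s-1})$ imply $(W_s)$.

The same argument, applied forwards to (\ref{eq:uen}), shows that $(U_{s-1})$ and $(W_s)$ imply $(U_s)$. The perturbations do no harm: $(W_s)$ gives $\|\delta_k\|_s\le Ch$, so each one multiplies $1+\|u\|_s^2$ by at most $1+Ch$. By induction, $(U_s)$ and $(W_s)$ hold for all $s$.

Now $m_s(u)$ is bounded, and integrating (\ref{eq:pen}) gives
\[
\int_0^T\|p\|_{s+1}^2dt\le\|p(T)\|_s^2+C\int_0^T\|p\|_s^2dt .
\]
A second induction proves (\ref{eq:bounds}). Finally, (\ref{eq:small}) gives $|p_0|\to0$ in case (b). In case (a) it gives $u(1)\to O$ and $\int_0^1|p|^2dt\to0$, so $p\to0$ uniformly on $[0,1]$ because $\dot p$ is bounded. Interpolation with (\ref{eq:bounds}) extends these limits to every $H^s$. This proves the lemma. Part (a), with $\varepsilon\to0$, supplies a regular minimizing sequence.

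\section{From a Forced Trajectory to Discrete Perturbations}\label{app:up}

\subsection{Expansions on one step}

The following notation serves for both parts of lemma~\ref{lem}. On the step $[t_{k-1},t_k]$, let $\tau\in[-h/2,h/2]$ be the time measured from the midpoint. Write $\int_k$ for the integral over the step and $[\,\cdot\,]_k$ for the change across it. Define
\begin{gather*}
R=Db(u)+Db(u)^*,\qquad\zeta=\tfrac12\big(\tau^2-\tfrac14h^2\big)Rp,\\
\Rem(u,\eta)=b(u+\eta)-b(u)-Db(u)\eta,\\
e=|p|^2,\qquad Q_k=\tfrac12h\big(e(t_{k-1})+e(t_k)\big).
\end{gather*}
Note that $\dot e=-\ip p{Rp}$, and that $\zeta$ vanishes at both ends of the step.

Let $\pi_k$ be the supremum of $\|p\|_\ell$ over the step, where $\ell$ is fixed and large. We call a vector $O(h^j)$ if its $H^s$ norm is at most $Ch^j\pi_k$, and a scalar $O(h^j)$ if it is at most $Ch^j\pi_k^2$. Only finitely many $s$ are needed. By (P3) and (\ref{eq:bounds}), the time derivatives of $u$ within a step are bounded. Those of $p$ are $O(1)$, because (\ref{eq:adj}) is linear in $p$. Also $h\pi_k^2\le C\int_k\|p\|_{\ell+2}^2dt$, so
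\begin{equation}\label{eq:sum}
\sum_kh\pi_k^2\le C .
\end{equation}
Thus scalar errors of $O(h^5)$ per step add up to at most $Ch^4$, however long the trajectory is.

We need two quadrature formulas. The first is the Euler--Maclaurin formula,
\begin{equation}\label{eq:EM}
Q_k-\int_ke\,dt=\frac{h^2}{12}[\dot e]_k+O(h^5).
\end{equation}
The second states that, for $\eta=-\tau p$ or $\eta=\tau p+\zeta$,
\begin{equation}\label{eq:Nint}
\int_k\ip p{\Rem(u,\eta)}\,dt=\frac{h^2}{24}\int_k\kappa(u,p)\,dt+O(h^5).
\end{equation}
Indeed, by Taylor's theorem the integrand on the left is $\frac12\tau^2\kappa$, plus terms of third order, plus $O(h^4)$. Each third-order term is $\tau^3$ or $\tau(\tau^2-h^2/4)$ times a smooth $O(1)$ scalar. These factors are odd, so the integrals are $O(h^5)$. The weight $\frac12\tau^2-h^2/24$ is even and has zero mean, so its integral against $\kappa$ is also $O(h^5)$.

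\subsection{The construction}

Take the trajectory of lemma~\ref{lem}(a), discard its first time unit, and relabel the rest as $[0,nh]$. On this interval $\dot u=b(u)+p$. Choose the perturbations so that
\[
v_k^+=u(t_k)+\tfrac12hp_k\quad(0\le k<n),\qquad v_n^+=u(t_n)\in B .
\]
On step $k$, compare $v(t)=\varphi_{t-t_{k-1}}(v_{k-1}^+)$ with $y(t)=u-\tau p$. Both are bounded in every $H^s$, the former by (\ref{eq:uen}). The difference $d=y-v$ vanishes at $t_{k-1}$. If $d_k$ is its value at $t_k$, then
\[
\delta_k=hp_k+d_k\quad(0<k<n),\qquad\delta_n=\tfrac12hp_n+d_n .
\]
Let $o(1)$ denote a term that vanishes as $\varepsilon\to0$ with $h$ fixed. Both $\delta_0$ and $p_n$ are $o(1)$, so
\begin{equation}\label{eq:cost}
J(h)\le\sum_{k=1}^n\Big(\tfrac12h|p_k|^2+\ip{p_k}{d_k}+\frac{|d_k|^2}{2h}\Big)+o(1).
\end{equation}

Since $\dot y=b(u)+\tau Db(u)^*p$, the difference satisfies
\begin{equation}\label{eq:d}
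\dot d=b(y)-b(v)+\tau Rp-\Rem(u,-\tau p).
\end{equation}
By (P3), $\|F(y)-F(v)\|_{s-1}\le C\|d\|_s$ for $s\ge2$. The energy estimate in $H^s$ then gives $d=O(h^2)$. Substituting this back into (\ref{eq:d}) gives $\dot d=\tau Rp+O(h^2)=\dot\zeta+O(h^2)$. Hence
\begin{equation}
d=\zeta+O(h^3),\qquad d_k=O(h^3),
\end{equation}
and the last term in each summand of (\ref{eq:cost}) is $O(h^5)$.

For the middle term, combine (\ref{eq:adj}) and (\ref{eq:d}):
\[
\tfrac d{dt}\ip pd=\ip p{b(y)-b(v)-Db(u)d}-\tau\dot e-\ip p{\Rem(u,-\tau p)} .
\]
The first term on the right is $-\tau\ip p{D^2b(u)(p,\zeta)}+O(h^4)$. Its integral is $O(h^5)$, because $\tau(\tau^2-h^2/4)$ is odd. Integrating the second term by parts, and using (\ref{eq:Nint}) for the third,
\[
\ip{p_k}{d_k}=\int_ke\,dt-Q_k-\frac{h^2}{24}\int_k\kappa\,dt+O(h^5).
\]
Now $\sum_k\frac12h|p_k|^2=\frac12\sum_kQ_k+o(1)$. The terms $[\dot e]_k$ in (\ref{eq:EM}) telescope to end values which are $o(1)$. The discarded time unit contributes $o(1)$ to $K$. Therefore
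\begin{equation}\label{eq:upper}
J(h)\le I-\frac{h^2}{24}K[u,f]+Ch^4+o(1).
\end{equation}
By (\ref{eq:bounds}), $|K[u,f]|\le C$. Let $\varepsilon\to0$ along a subsequence on which $K[u,f]$ converges. The limit is at least $K_-$. This proves $J(h)\le I+Ch^2$ and the first inequality in (\ref{eq:rate}). If $\kappa\equiv0$, it proves $J(h)\le I+Ch^4$.

\section{From Discrete Perturbations to a Forced Trajectory}\label{app:low}

Appendix~\ref{app:up} shows that $J(h)\le C$, so lemma~\ref{lem}(b) is available. Call its trajectory $v$, and evaluate $R$, $\zeta$ and $\kappa$ along $v$. On each step define
\begin{equation}
w=v+\eta,\qquad\eta=\tau p+\zeta .
\end{equation}
At an interior time $t_k$, the one-sided limits of $w$ are $v_k^-+\frac12hp_k$ and $v_k^+-\frac12hp_k$. They agree by (\ref{eq:opt}). The half-size perturbations at the ends give $w(0)=O$ and $w(T)=v_n^+\in B$. Thus $w$ is an admissible path, with forcing
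\[
f=\dot w-b(w)=\dot\eta-Db(v)\eta-\Rem(v,\eta).
\]
Since $\dot\eta=p-\tau Db(v)^*p+\tau Rp+O(h^2)=p+\tau Db(v)p+O(h^2)$, we have
\begin{equation}\label{eq:fp}
f=p+O(h^2).
\end{equation}
It follows that $\frac12|f|^2=\ip pf-\frac12e+O(h^4)$. By (\ref{eq:adj}),
\[
\ip pf=\tfrac d{dt}\ip p\eta-\ip p{\Rem(v,\eta)},\qquad[\ip p\eta]_k=Q_k .
\]
Using (\ref{eq:EM}) and (\ref{eq:Nint}), the action of one step is
\begin{equation}\label{eq:step}
\frac12\int_k|f|^2dt=\frac12Q_k+\frac{h^2}{24}\Big([\dot e]_k-\int_k\kappa\,dt\Big)+O(h^5).
\end{equation}
By (\ref{eq:opt}), $\frac12\sum_kQ_k$ is exactly the left side of (\ref{eq:trapcost}).

This time the terms $[\dot e]_k$ do not telescope, because $\dot e=-2\ip p{Db(v)p}$ jumps at each perturbation:
\[
\dot e(t_k^-)-\dot e(t_k^+)=2h\bar\kappa_k,\qquad
\bar\kappa_k=\int_0^1\kappa(v_k^-+\theta\delta_k,p_k)\,d\theta .
\]
The values of $\dot e$ at $0$ and $T$ are $o(1)$. Summing (\ref{eq:step}) gives
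\begin{equation}\label{eq:lower}
I\le\frac12\int_0^T|f|^2dt\le J(h)+\frac{h^2}{24}\Big(2h\sum_{0<k<n}\bar\kappa_k-\int_0^T\kappa(v,p)\,dt\Big)+Ch^4+o(1).
\end{equation}
If $\kappa\equiv0$, the bracket vanishes. Letting $\varepsilon\to0$ gives $I\le J(h)+Ch^4$, which completes part (ii) of theorem~\ref{th:rate}.

In general, $v$ and $p$ change by at most $Ch$ and $Ch\pi_k$ over a step, and $w-v=O(h)$. Together with (\ref{eq:fp}) and (\ref{eq:sum}), this shows that $h\sum\bar\kappa_k$ and $\int\kappa(v,p)\,dt$ each differ from $K[w,f]$ by at most $Ch$. For each $h$, choose $\varepsilon$ so that the $o(1)$ term is at most $h^3$. Then
\begin{equation}
I\le\frac12\int_0^T|f|^2dt\le J(h)+\frac{h^2}{24}K[w,f]+Ch^3 .
\end{equation}
As $|K[w,f]|\le C$, we obtain $I\le J(h)+Ch^2$. Because also $J(h)\le I+Ch^2$, the paths $(w,f)$ form a minimizing sequence as $h\to0$. It is regular by (\ref{eq:bounds}). Hence $\limsup K[w,f]\le K_+$, which gives the last inequality in (\ref{eq:rate}) and completes the proof.

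\section{The Escape Orbit of a Gradient System}\label{app:orbit}

For completeness, we give the standard compactness argument for the orbit used in section~\ref{sec:lower}. By step 4 of appendix~\ref{app:reg} with no forcing, orbits starting in a bounded subset of $H$ are bounded in every $H^s$ for $t\ge1$. On such bounded sets, convergence in $H$ implies convergence of $V$.

The set $\partial B_O$ is closed and forward invariant, and the sublevel sets of $V$ are compact in $H$. So $V$ attains its minimum $V_*$ on $\partial B_O$ at some point $U$. Since $V$ cannot decrease along the orbit of $U$, this point is an equilibrium.

Take $u_j\in B_O$ with $u_j\to U$. Then $V(\varphi_1(u_j))\to V_*$. Fix a closed ball about $O$, of radius $r>0$, contained in $B_O$. Let $s_j$ be the first time that the orbit of $u_j$ reaches this ball. Because $U$ is an equilibrium outside the ball, $s_j\to\infty$.

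A subsequence of $\varphi_{s_j+t}(u_j)$ converges to a bounded orbit $\xi(t)$ defined for all $t\in\mathbb R$. This orbit lies in the closure of $B_O$, has $V\le V_*$, and satisfies $|\xi(t)-O|\ge r$ for $t\le0$. Also $\xi(0)\in B_O$, so $\xi(t)\to O$ as $t\to\infty$.

As $V$ is a strict Lyapunov function, the limit points of $\xi$ as $t\to-\infty$ are equilibria. They differ from $O$, so they lie on $\partial B_O$, and since $V\le V_*$ they are lowest edge states. Hence $\int|\dot\xi|^2dt=V_*-V(O)=\Delta V$, which is positive because $\xi$ is not constant. The required solution is $u(t)=\xi(-t)$.

\begin{thebibliography}{99}
\bibitem{pk10} C. C. T. Pringle and R. R. Kerswell, Phys. Rev. Lett. {\bf 105}, 154502 (2010).
\bibitem{k18} R. R. Kerswell, Annu. Rev. Fluid Mech. {\bf 50}, 319 (2018).
\bibitem{fw} M. I. Freidlin and A. D. Wentzell, {\em Random Perturbations of Dynamical Systems}, 2nd ed. (Springer, 1998).
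\bibitem{lk} D. Lecoanet and R. R. Kerswell, Phys. Rev. E {\bf 97}, 012212 (2018); arXiv:1804.09265.
\bibitem{kifer} Y. Kifer, Ann. Probab. {\bf 18}, 1676 (1990).
\bibitem{talkner} P. Talkner, P. H\"anggi, E. Freidkin, and D. Trautmann, J. Stat. Phys. {\bf 48}, 231 (1987).
\bibitem{reimann} P. Reimann and P. Talkner, Phys. Rev. A {\bf 44}, 6348 (1991).
\bibitem{meyer} K. Meyer {\em et al.}, {\em Quantifying resilience to recurrent ecosystem disturbances using flow-kick dynamics}, arXiv:1803.07650.
\bibitem{yu} J. Yu and L. S. Wang, {\em From flows to maps: sampling laws for attractor intensity and bounded-noise escape}, arXiv:2608.02933.
\bibitem{wan} X. Wan, H. Yu, and J. Zhai, {\em Convergence analysis of a finite element approximation of minimum action methods}, arXiv:1710.03471.
\bibitem{hjs1} J. Hong, D. Jin, and D. Sheng, IMA J. Numer. Anal. {\bf 45}, 1501 (2025); arXiv:2102.04061.
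\bibitem{jin} D. Jin, {\em First-order convergence of finite-difference approximations to the minimum action for diffusions with multiplicative noise}, arXiv:2611.19414.
\bibitem{hjs2} J. Hong, D. Jin, and D. Sheng, {\em Scheme-induced minimum action methods for SPDEs: a variational framework for convergence analysis}, arXiv:2209.08341.
\bibitem{strang} G. Strang, SIAM J. Numer. Anal. {\bf 5}, 506 (1968).
\bibitem{ti} M. Takahashi and M. Imada, J. Phys. Soc. Jpn. {\bf 53}, 3765 (1984).
\bibitem{lss} M. A. L\'opez-Marcos, J. M. Sanz-Serna, and R. D. Skeel, SIAM J. Sci. Comput. {\bf 18}, 223 (1997).
\bibitem{hlw} E. Hairer, C. Lubich, and G. Wanner, {\em Geometric Numerical Integration}, 2nd ed. (Springer, 2006).
\bibitem{vilmart} G. Vilmart, SIAM J. Sci. Comput. {\bf 37}, A201 (2015).
\bibitem{temam} R. Temam, {\em Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. (Springer, 1997).
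\bibitem{at} F. Abergel and R. Temam, Theor. Comput. Fluid Dyn. {\bf 1}, 303 (1990).
\end{thebibliography}

\end{document}
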